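# Tight Instance-Optimality Bounds for Single-Pair Personalized PageRank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Personalized PageRank (PPR) $\pi(s,t)$ is the probability that a random walk from $s$, stopped at each step with a fixed probability $\alpha$, ends at $t$. Bertram, Jensen, Thorup, Wang, and Yan recently showed how to estimate it in directed graphs with an algorithm that is instance-optimal within a factor $O(\log n)$ when the number $n$ of vertices is unknown.

We reduce this factor to a constant for queries, and to $O(\log\log(1/\pi(s,t)))$ for running time. For relative error $\varepsilon$, our query ratio is $O(1/\varepsilon)$, which we prove is best possible. When $n$ is known and $\varepsilon$ is constant, we show that the best query ratio on graphs with $m$ edges is $\Theta(\lceil m/n\rceil)$, with no logarithmic factors.

We also improve the worst-case time. A single PPR value of size $n^{-O(1)}$ can be estimated in optimal $O(m)$ time. All values above $\delta$ from one source, or to one target, can be estimated deterministically in $O(m\log\log(1/\delta))$ time.

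## 1 Introduction

Let $G=(V,E)$ be a directed graph with $n$ vertices and $m$ edges. Loops are allowed, parallel edges are not, and every vertex has an out-edge. Fix a constant $\alpha\in(0,1)$ and put $\beta=1-\alpha$. In each step, a *discounted random walk* stops with probability $\alpha$ and otherwise follows a uniformly random out-edge. The probability that a walk from $u$ stops at $v$ is the PPR value $\pi(u,v)$ [2].

In the *single-pair problem* we are given vertices $s,t$, a relative error $\varepsilon\in(0,1/2]$, and a threshold $\delta\in[0,1]$. We abbreviate
$$\pi=\pi(s,t),\qquad \bar\pi=\max\{\pi,\delta\},\qquad L=\log_2(2/\bar\pi),\qquad d=\lceil m/n\rceil .$$
An answer $\hat\pi$ is *valid* if $|\hat\pi-\pi|\le\varepsilon\bar\pi$. The case $\delta=0$ is pure multiplicative approximation.

### 1.1 Instance-Optimality

An algorithm is *good* if, on every instance, its answer is valid with probability at least $2/3$. For a fixed instance, let $\mathrm{OPT}$ be one plus the infimum, over good algorithms, of the expected number of queries on that instance. Define $\mathrm{OPT}_n$ in the same way for algorithms that are told $n$.

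These competitors may be tailored to the instance, and their computation is free. The *instance-optimality ratio* of an algorithm is the factor by which its number of queries, or its running time, can exceed this benchmark.

### 1.2 Personalized PageRank (PPR)

In this subsection $\varepsilon$ is constant.

**Worst-case complexity.** Sampling walks takes $O(1/\delta)$ time and the power method takes $O(m\log(1/\delta))$ time, while $\Omega(\min\{m,1/\delta\})$ queries are necessary [3]. Vertex freezing gives $O(m\log n)$ time even for $\delta=0$ [1, Theorem 3.5]. Jiang, Liu, Luo, and Xiao [4] obtain the bound $O\big(m+n\log n\cdot\log\frac{\log n}{m\delta}\big)$ for a single source. For polynomially small $\delta$, this is linear once $m=\Omega(n\log^2n)$. On sparse graphs, all these bounds leave a logarithmic gap, for example at $\delta=n^{-2}$.

**Individual instances.** Lofgren, Banerjee, and Goel [5] combined backward push with sampling. Thorup and Wang [6] proved that this combination is instance-optimal for PageRank, up to polylogarithmic factors, on a large class of graphs.

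The closest work to ours is that of Bertram, Jensen, Thorup, Wang, and Yan [1], whose algorithm `TriPPR` adds forward push. They identify an instance parameter $T^*$, bound the time of `TriPPR` by $O(T^*\log(2+T^*))=O(T^*\log n)$, and prove $\mathrm{OPT}=\Omega(T^*)$. For known $n$, their lower bound gives $\mathrm{OPT}_n=\Omega(\min\{T^*/d,\,n/\log n\})$, and they determine the best ratio up to polylogarithmic factors.

### 1.3 Main Contributions

We give an algorithm `LeanPPR` that does not use $n$.

**Theorem 1.1 (unknown $n$).** *`LeanPPR` is good. On every instance, it makes $O(\mathrm{OPT}/\varepsilon)$ expected queries and runs in expected time*
$$O\!\left(\frac{\mathrm{OPT}}{\varepsilon}\,\log\frac{\min\{\mathrm{OPT},L\}}{\varepsilon}\right).$$
*No good algorithm has query ratio $o(1/\varepsilon)$.*

For constant $\varepsilon$, the query ratio is therefore $O(1)$ and the time ratio is $O(\log\log(4/\bar\pi))$. If $\pi$ or $\delta$ is at least $n^{-O(1)}$, the time ratio drops from $O(\log n)$ to $O(\log\log n)$.

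Our time bound is never worse than that of [1], and the two agree when $L\ge\mathrm{OPT}^{\Omega(1)}$. We do not obtain a constant time ratio on all instances.

**Theorem 1.2 (known $n$).** *For constant $\varepsilon$, `LeanPPR` makes $O(d\cdot\mathrm{OPT}_n)$ expected queries and runs in expected time $O(d\cdot\mathrm{OPT}_n\log\log(4/\bar\pi))$.*

By [1, Theorem 6.1], for $\delta=0$ and $n\le m\le n^2$, every good algorithm makes $\Omega(m)$ expected queries on some instance with $\Theta(n)$ vertices, $\Theta(m)$ edges, and $\mathrm{OPT}_n=O(n)$. So the best query ratio is $\Theta(d)$. In particular, it is constant when $m=O(n)$.

**Theorem 1.3 (worst case).**

*(a) All values $\pi(s,\cdot)$, or all values $\pi(\cdot,t)$, can be validly estimated by a deterministic algorithm in time $O\big(m\log(\min\{m,\log(2/\delta)\}/\varepsilon)\big)$.*

*(b) For $\delta>0$ and $\varepsilon\ge m^{-1/3}$, there is a good single-pair algorithm with running time*
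$$O\!\left(m\log\Big(2+\frac{\log(1/\delta)}{\log m}\Big)\right).$$

For constant $\varepsilon$ and $\delta\ge n^{-O(1)}$, part (b), sampling, and the lower bound of [3] show that the single-pair problem has complexity $\Theta(\min\{m,1/\delta\})$ at every density.

### 1.4 Model

We use the model of [1]. A query asks for the in-degree, the out-degree, the $i$-th in-neighbor, or the $i$-th out-neighbor of a vertex. When $n$ is unknown, queries may be applied only to $s$, $t$, and vertices returned by earlier queries. When $n$ is known, we let competitors query any vertex.

Time is measured on a RAM with $\Theta(\log n)$-bit words and unit-cost floating-point operations. Vertices are looked up by hashing, except in Theorem 1.3, where they are numbered $1,\dots,n$. Like [1], we analyze the algorithms in exact arithmetic. They never subtract floating-point values, so for $\varepsilon\ge n^{-O(1)}$ rounding is handled as in [1, proof of Lemma 3.4]. Hidden constants depend only on $\alpha$, unless $\varepsilon$ is declared constant.

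### 1.5 Technical Perspective

Define
$$F(N)=\sum_{u:\,\pi(s,u)>0}\min\{d_{\rm out}(u),N\pi(s,u)\},\qquad B(r)=\sum_{v:\,\pi(v,t)\ge r}(1+d_{\rm in}(v)),$$
$$T_\sigma=\sup_{r\in(0,1]}\min\{F(r/\sigma),B(r)\},$$
where $r/0=\infty$. The parameter $T^*$ of [1] is $T_{\bar\pi}$. For $c\ge1$ we have
$$F(cN)\le cF(N),\qquad\text{and hence}\qquad T_{\sigma/c}\le c\,T_\sigma. \tag{1}$$

**Fewer pushes.** We keep the three components of `TriPPR`, its activation rules, and the outline of its stopping test. We budget distinct edges instead of operations, because pushing a vertex again needs no new queries. This gives the query bound.

The time bound needs a different error analysis. `TriPPR` freezes a vertex after logarithmically many pushes, so that the errors can be summed over all frozen vertices. We instead discard any residue that is small relative to the reserve at its own vertex, and we sum the errors over iterations. There are only about $L$ iterations, so about $\log L$ pushes per edge suffice. In the forward direction this bound is amortized, since a vertex may receive most of its mass long after it is activated. A related use of decaying thresholds for entrywise approximation appears in [7].

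**Linear time.** A constant number of pushes per vertex approximates $\pi(\cdot,t)$ within a small polynomial factor. That is enough to guide an importance sampler that takes sublinear time. Guiding a Markov chain by an approximate solution is a classical technique; see, e.g., [8].

**Lower bounds.** We follow the plan of [1], which routes hidden forward probability mass into a hidden vertex with large PPR to $t$. For unknown $n$, we compare two modified graphs with each other, which yields the dependence on $\varepsilon$. For known $n$, the proof in [1] uses a random set of helper vertices and loses a logarithm in a union bound. We instead color edges by helper vertices and choose the helpers greedily.

### 1.6 Paper Organization

Section 2 reviews push operations. Section 3 develops our push procedures and proves Theorem 1.3. Section 4 presents `LeanPPR`. Sections 5 and 6 complete the proof of Theorem 1.1, and Section 7 proves Theorem 1.2.

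## 2 Review of Push Operations

*Forward push* [9] maintains reserves $p_f$ and residues $r_f$, all initially zero except $r_f(s)=1$. Pushing $u$ removes its residue $\rho$, adds $\alpha\rho$ to $p_f(u)$, and adds $\beta\rho/d_{\rm out}(u)$ to the residue of each out-neighbor.

*Backward push* [10] maintains $p_b$ and $r_b$, all initially zero except $r_b(t)=1$. Pushing $v$ removes its residue $\rho$, adds $\alpha\rho$ to $p_b(v)$, and adds $\beta\rho/d_{\rm out}(u)$ to the residue of each in-neighbor $u$.

When several vertices are pushed simultaneously, all their residues are removed first. We also allow a residue to be *discarded*, which moves it to a waste vector $\omega_f$ or $\omega_b$. Waste is residue that is never pushed, so the standard invariants read
$$\pi(s,v)=p_f(v)+\sum_u(r_f(u)+\omega_f(u))\,\pi(u,v), \tag{2}$$
$$\pi(u,t)=p_b(u)+\sum_v\pi(u,v)\,(r_b(v)+\omega_b(v)). \tag{3}$$
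Since $\pi(v,v)\ge\alpha$, at all times $\pi(s,u)\ge\alpha r_f(u)$ and $\pi(v,t)\ge\alpha r_b(v)$.

## 3 Push with Discarding

Set $\gamma=1-\alpha/2$, $\eta=\varepsilon/8$, and $\eta_\ell=\eta/\ell^3$.

### 3.1 Basic Idea

Each procedure takes a budget $\kappa\ge1$ and maintains a set $A$ of *active* vertices, initially empty. A vertex outside $A$ with positive residue is *waiting*. A procedure ends either by *finishing* with an answer or by *pausing* with its current reserves and residues.

**Algorithm 1: `Forward`$(\kappa)$.** For iterations $\ell=1,2,\dots$:

1. Discard every residue with $r_f(u)\le\eta_\ell\,p_f(u)$.
2. Let $R=\sum_u r_f(u)$. If $R\le\eta\max\{p_f(t),\delta\}$, finish with answer $p_f(t)$.
3. Add to $A$ every $u$ with $r_f(u)\ge d_{\rm out}(u)R/\kappa$.
4. If $\sum_{u\in A}d_{\rm out}(u)>\kappa$ or $\sum_{u\in A}r_f(u)<R/2$, pause.
5. Simultaneously push all $u\in A$ with positive residue.

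Write $R_\ell$ for the value of $R$ in iteration $\ell$. Step 5 pushes at least half of the residue, so it leaves total residue at most $\gamma R_\ell$.

### 3.2 Approximation Error

**Lemma 3.1.** *At all times, $\sum_u\omega_f(u)\pi(u,v)\le\eta\,\pi(s,v)$ for every $v$.*

*Proof.* In one iteration, each $p_f(u)$ grows by at most $r_f(u)$. By (2), $\sum_u r_f(u)\pi(u,v)\le\pi(s,v)$. Hence, at the start of iteration $\ell$,
$$\sum_u p_f(u)\pi(u,v)\le(\ell-1)\,\pi(s,v).$$
The discards of iteration $\ell$ therefore contribute at most $\eta_\ell(\ell-1)\pi(s,v)$. Finally, $\sum_\ell(\ell-1)/\ell^3<1$. ∎

Together with (2), this gives
$$0\le\pi(s,v)-p_f(v)\le R+\eta\,\pi(s,v). \tag{4}$$

**Lemma 3.2.** *If `Forward`$(\kappa)$ finishes, its answer is valid. If it pauses, then $R>0$ and $F(\kappa/(\alpha R))>\kappa/2$.*

*Proof.* On finishing, $R\le\eta\bar\pi$, so (4) bounds the error by $2\eta\bar\pi$.

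Suppose the procedure pauses. Then $R>0$ by step 2. Put $N=\kappa/(\alpha R)$. Since $R$ never increases, each $u\in A$ once had residue at least $d_{\rm out}(u)R/\kappa$, and so $N\pi(s,u)\ge d_{\rm out}(u)$. If the first condition of step 4 holds, this gives $F(N)>\kappa$.

Otherwise the waiting vertices hold more than $R/2$ residue. For each waiting $u$, both $d_{\rm out}(u)$ and $N\pi(s,u)$ are at least $\kappa r_f(u)/R$. Summing gives $F(N)>\kappa/2$. ∎

### 3.3 Running Time

Let $\lambda(\kappa)=\log(\min\{\kappa,L\}/\varepsilon)$.

**Lemma 3.3.** *`Forward`$(\kappa)$ makes $O(\kappa)$ queries and takes $O(\kappa\lambda(\kappa))$ time.*

*Proof.* We store all query answers. The out-lists of the pushed vertices have at most $\kappa$ entries in total. Beyond these, we need only the out-degrees of $s$ and of the listed vertices. This proves the query bound.

We next show that the first $\Lambda$ iterations take $O(\kappa\log(\Lambda/\varepsilon))$ time. Steps 1–4 scan the vertices of positive residue. An active vertex with positive residue at the start of an iteration received it in the previous iteration, so its scan can be charged to a push. It remains to pay for pushes and for scanning waiting vertices.

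Let $D_a$ be the total out-degree of the vertices first pushed in iteration $a$, so that $\sum_aD_a\le\kappa$. For $j\ge1$, the total residue in iteration $a+j$ is at most $\gamma^jR_a$.

*Pushes.* A vertex $u$ first pushed in iteration $a$ afterwards has $p_f(u)\ge\alpha d_{\rm out}(u)R_a/\kappa$. To be pushed in iteration $a+j$, it must survive step 1, so its residue exceeds $\eta_\Lambda\alpha d_{\rm out}(u)R_a/\kappa$. The pushes of these vertices in iteration $a+j$ therefore use at most
$$\min\{D_a,\ \gamma^j\kappa/(\alpha\eta_\Lambda)\}$$
edges.

*Waiting vertices.* The source can wait only in iteration 1. Suppose another vertex first receives residue in iteration $a$. The sender is then being pushed for the first time. So there are at most $D_a$ such vertices, and each receives at least $\beta R_a/\kappa$. It keeps this residue while it waits, because its reserve is zero. Thus at most $\min\{D_a,\gamma^j\kappa/\beta\}$ of these vertices are waiting in iteration $a+j$.

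Let $J=\lceil\log_{1/\gamma}(\Lambda/\eta_\Lambda)\rceil=O(\log(\Lambda/\varepsilon))$. For fixed $a$, the terms with $0\le j\le J$ contribute $O(JD_a)$, and those with $j>J$ contribute $O(\kappa/\Lambda)$. Summing over $a\le\Lambda$ gives $O(\kappa J)$, as claimed.

We finish by bounding the number of iterations in two ways. Every iteration but the last performs a push, so $\Lambda=O(\kappa\log(\Lambda/\varepsilon))$. Hence the procedure terminates, and $\log(\Lambda/\varepsilon)=O(\log(\kappa/\varepsilon))$.

Also, once $R\le\eta\bar\pi/2$, inequality (4) gives $\max\{p_f(t),\delta\}\ge\bar\pi/2$, and the procedure finishes. Since $R_\ell\le\gamma^{\ell-1}$, we get $\Lambda=O(L+\log(1/\varepsilon))$. ∎

### 3.4 Backward Push with Discarding

**Algorithm 2: `Backward`$(\kappa)$.** For iterations $\ell=1,2,\dots$:

1. Discard every residue with $r_b(v)\le\eta_\ell\,p_b(v)$.
2. Let $M=\max_v r_b(v)$. If $M\le\eta\max\{p_b(s),\delta\}$, finish with answer $p_b(s)$.
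3. Let $\theta$ be the power of two in $(\alpha M/4,\alpha M/2]$. Add to $A$ every $v$ with $r_b(v)\ge\theta$.
4. If $\sum_{v\in A}(1+d_{\rm in}(v))>\kappa$, pause.
5. Simultaneously push all $v\in A$ with positive residue.

Write $M_\ell$ for the value of $M$ in iteration $\ell$. In step 5, a vertex retains less than $\alpha M_\ell/2$ and receives at most $\beta M_\ell$. So every residue is at most $\gamma M_\ell$ afterwards.

**Lemma 3.4.** *The procedure `Backward`$(\kappa)$ has the following properties.*

*(a) At all times, $\sum_v\pi(u,v)\omega_b(v)\le\eta\,\pi(u,t)$ for every $u$.*

*(b) If it finishes, its answer is valid. If it pauses, then $M>0$ and $B(\alpha^2M/4)>\kappa$.*

*(c) It makes $O(\kappa)$ queries and takes $O(\kappa\lambda(\kappa))$ time.*

*Proof.* (a) By (3), we have $\sum_v\pi(u,v)p_b(v)\le(\ell-1)\pi(u,t)$ at the start of iteration $\ell$. Sum over the iterations as in Lemma 3.1.

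(b) Since $\sum_v\pi(u,v)=1$, part (a) and (3) give
$$0\le\pi(u,t)-p_b(u)\le M+\eta\,\pi(u,t). \tag{5}$$
This proves validity. On pausing, $M>0$ by step 2. Every active $v$ once had residue at least $\alpha M/4$, so $\pi(v,t)\ge\alpha^2M/4$.

(c) We read the in-lists of the pushed vertices, which have at most $\kappa$ entries, and the degrees of $t$ and of the listed vertices.

Consider the first $\Lambda$ iterations. A vertex first pushed in iteration $a$ afterwards has reserve at least $\alpha^2M_a/4$. Its residue in iteration $a+j$ is at most $\gamma^jM_a$. It is therefore pushed then only if $\gamma^j>\alpha^2\eta_\Lambda/4$. So all pushes together cost $O(\kappa\log(\Lambda/\varepsilon))$. Scans of active vertices are charged to pushes as before.

Waiting vertices are kept in buckets according to the binary exponent of their residue. A waiting vertex other than the initial $t$ first received residue from the first push of an out-neighbor, in some iteration $a$. Its residue is thus at least $\alpha\beta M_a/(4n)\ge\alpha\beta M/(4n)$, and at most $M$. Hence the nonempty buckets span $O(\log n)$ consecutive exponents.

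We store the buckets in a circular array and mark the nonempty ones in $O(1)$ words. Moving a vertex takes constant time, and so does finding the highest nonempty bucket by a most-significant-bit operation [11]. Step 3 empties whole buckets. Step 2 scans the highest bucket only if it can contain the maximum, and then all its vertices are activated unless the procedure finishes. Thus waiting vertices add only constant overhead per edge operation.

The two bounds on $\Lambda$ follow as in Lemma 3.3, with (5) in place of (4). ∎

### 3.5 Worst-Case Complexity

*Proof of Theorem 1.3(a).* Run `Forward`$(2m)$ with the finishing test replaced by $R\le\eta\delta$. The waiting vertices hold at most $\sum_ud_{\rm out}(u)R/(2m)=R/2$ residue, so the procedure never pauses. By (4), every $p_f(v)$ is a valid estimate of $\pi(s,v)$. The proof of Lemma 3.3, with $\delta$ in place of $\bar\pi$, gives the time bound.

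For a single target, run `Backward`$(2m)$ with the test $M\le\eta\delta$ and use (5). It never pauses because $n+m\le2m$. ∎

For part (b), we first compute a function that nearly satisfies the PPR recurrence. For $h:V\to\mathbb R_{\ge0}$, let
$$h^+(u)=\alpha\,\mathbf 1[u=t]+\frac{\beta}{d_{\rm out}(u)}\sum_{(u,v)\in E}h(v).$$

**Lemma 3.5.** *For $\xi\in(0,1]$, we can compute in $O(m\log(2/\xi))$ time a function $h\ge0$ such that $h\le\pi(\cdot,t)$ and $h\le h^+\le(1+\xi)h$.*

*Proof.* Let $J$ be the least positive integer with $8\gamma^J/\alpha^2\le\xi$. Run `Backward`$(2m)$ with two changes. Step 1 now discards the residues of all vertices activated at least $J$ iterations earlier, which is the freezing rule of [1]. Step 2 finishes only when $M=0$. Each vertex is pushed at most $J$ times, so the run takes $O(mJ)$ time.

Let $h$ be the final $p_b$. Then $h\le\pi(\cdot,t)$ by (3). The total residue ever held by $u$ is $h^+(u)/\alpha$, and all of it was pushed or discarded. Hence $h^+(u)=h(u)+\alpha\omega_b(u)$.

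If $u$ was never activated, then $\omega_b(u)=0$. If it was activated in iteration $a$, then $h(u)\ge\alpha^2M_a/4$, and
$$\alpha\omega_b(u)\le\alpha\sum_{j\ge J}\gamma^jM_a=2\gamma^JM_a\le\xi h(u).\qquad∎$$

*Proof of Theorem 1.3(b).* Let $H=\lceil\log_{1/\beta}(2/(\varepsilon\delta))\rceil=O(\log m+\log(1/\delta))$. If $H>m^{1/10}$, the claimed bound is $\Omega(m\log m)$, and part (a) suffices.

Otherwise apply Lemma 3.5 with $\xi=\min\{1,\ln m/(5(H+1))\}$. This takes the claimed time. If $h(u)=0$, then $h^+(u)=0$, so $u\ne t$ and $h$ vanishes on all out-neighbors of $u$. Hence $h$ is positive on every vertex that can reach $t$. If $h(s)=0$, we return $0$.

Now run a *guided walk* from $s$. At $u$, it halts with probability $\alpha\mathbf 1[u=t]/h^+(u)$, and it moves to an out-neighbor $v$ with probability $\beta h(v)/(d_{\rm out}(u)h^+(u))$. If it halts after following $s=u_0,\dots,u_k=t$ with $k\le H$, set
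$$Z=h(s)\prod_{i=0}^{k}\frac{h^+(u_i)}{h(u_i)}.$$
If it makes more than $H$ steps, abort it and set $Z=0$.

The probability of this trajectory, multiplied by $Z$, telescopes to $\alpha\prod_{i<k}\beta/d_{\rm out}(u_i)$. That is the probability of the same trajectory for the discounted walk. Consequently,
$$0\le\pi-\mathrm E[Z]\le\beta^{H+1}\le\varepsilon\delta/2,\qquad 0\le Z\le\pi(1+\xi)^{H+1}\le\pi m^{1/5}.$$
In particular, $\mathrm{Var}[Z]\le\pi^2m^{1/5}$. By Chebyshev's inequality, the average of $\lceil48m^{1/5}/\varepsilon^2\rceil=O(m^{13/15})$ independent copies is valid with probability at least $11/12$.

After computing prefix sums in $O(m)$ time, each guided step takes $O(\log m)$ time. So sampling costs $O(m^{13/15+1/10}\log m)=O(m)$. ∎

## 4 The `LeanPPR` Algorithm

**Theorem 4.1.** *Let $T=1+T_{\varepsilon^2\bar\pi}$. `LeanPPR` returns a valid answer with probability at least $7/8$. In expectation, it makes $O(T)$ queries and takes $O(T\lambda(T))$ time.*

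### 4.1 Three-Component Structure

Take paused runs of `Forward` and `Backward` with budgets at most $\kappa$. From each $u$ with $r_f(u)>0$, simulate $k_u=\lceil\kappa r_f(u)/R\rceil$ independent discounted walks, and let $v_{u,i}$ be their endpoints. As in [1], define
$$X=p_b(s)+\sum_vp_f(v)r_b(v)+\sum_{u:\,r_f(u)>0}\frac{r_f(u)}{k_u}\sum_{i=1}^{k_u}r_b(v_{u,i}). \tag{6}$$
At most $\kappa+1$ vertices have positive forward residue or reserve. So computing $X$ takes $O(\kappa)$ expected time and queries.

**Lemma 4.2.** *Let $\tau=RM/\kappa$. Then $0\le\pi-\mathrm E[X]\le\varepsilon\pi/4$ and $\mathrm{Var}[X]\le\tau\pi$.*

*Proof.* Expand $\pi$ by (3), and use (2) for the factor $\pi(s,v)$ that multiplies $r_b(v)$. This gives
$$\pi-\mathrm E[X]=\sum_v\pi(s,v)\omega_b(v)+\sum_u\omega_f(u)\sum_v\pi(u,v)r_b(v).$$
The innermost sum is at most $\pi(u,t)$ by (3). Lemmas 3.4(a) and 3.1 then bound each of the two terms by $\eta\pi$. By independence,
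$$\mathrm{Var}[X]\le\sum_{u:\,r_f(u)>0}\frac{r_f(u)^2}{k_u}\sum_v\pi(u,v)r_b(v)^2\le\tau\sum_{u,v}r_f(u)\pi(u,v)r_b(v)\le\tau\pi.\qquad∎$$

### 4.2 Adaptive Rounds

**Algorithm 3: `LeanPPR`.** For rounds $\kappa=1,2,4,\dots$:

1. Run `Forward`$(\kappa)$ and `Backward`$(\kappa)$ from scratch. If either finishes, return its answer.
2. Among the pairs of paused runs from this and earlier rounds, keep one with the smallest product $RM$. Put $\tau=RM/\kappa$.
3. Using this pair and the current $\kappa$, draw independent copies $X,X'$ of (6).
4. If $\max\{X,\delta\}\ge1024\,\tau/\varepsilon^2$, return $X'$.

The values $\tau$ are positive and deterministic. They decrease by a factor of at least two per round.

#### 4.2.1 Goodness

**Lemma 4.3.** *The answer is invalid with probability at most $1/8$.*

*Proof.* Answers returned in step 1 are valid. Call a round *early* if $\tau>\varepsilon^2\bar\pi/32$. In an early round, the threshold in step 4 exceeds $\delta$. By Markov's inequality, the test passes with probability at most $\varepsilon^2\pi/(1024\tau)$. These bounds grow geometrically and are less than $1/32$, so they sum to at most $1/16$.

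In any other round, $\mathrm{Var}[X']\le\varepsilon^2\bar\pi^2/32$, and $X'$ is independent of the decision to return it. By Chebyshev's inequality, it deviates from its mean by more than $3\varepsilon\bar\pi/4$ with probability at most $1/18$. Its bias is at most $\varepsilon\bar\pi/4$. The total failure probability is at most $1/16+1/18<1/8$. ∎

#### 4.2.2 Efficiency

**Lemma 4.4.** *Let $\sigma\ge0$ and $\kappa>2T_\sigma$. If both procedures pause with budget $\kappa$, then $\sigma>0$ and $RM<8\sigma T_\sigma/\alpha^3$.*

*Proof.* Put $r=\alpha^2M/4$ and $N=\kappa/(\alpha R)$. Lemma 3.4(b) gives $B(r)>\kappa>T_\sigma$, so $F(r/\sigma)\le T_\sigma$. Lemma 3.2 gives $F(N)>\kappa/2>T_\sigma$. Hence $N>r/\sigma$, and in particular $\sigma>0$. By (1),
$$\frac\kappa2<F(N)\le\frac{N\sigma}{r}\,T_\sigma=\frac{4\kappa\sigma T_\sigma}{\alpha^3RM}.\qquad∎$$

*Proof of Theorem 4.1.* It remains to bound the cost. Let $\sigma=\varepsilon^2\bar\pi$, and consider a round with $\kappa\ge2^{14}T/\alpha^3$ that does not end in step 1. By Lemma 4.4, $\tau\le\varepsilon^2\bar\pi/2^{11}$, so the threshold in step 4 is at most $\bar\pi/2$.

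If $\bar\pi=\delta$, the test passes. Otherwise $\mathrm E[X]\ge7\pi/8$ and $\mathrm{Var}[X]\le\pi^2/2^{13}$, so the test fails with probability less than $1/4$.

Let $\kappa_0=O(T)$ be the first budget of this size. The algorithm reaches budget $2^j\kappa_0$ with probability at most $4^{-j}$. A round with budget $\kappa$ uses $O(\kappa)$ queries and $O(\kappa\lambda(\kappa))$ time in expectation. Summing over the rounds proves the theorem. ∎

## 5 Lower Bound When $n$ Is Unknown

**Theorem 5.1.** *On every instance, $\mathrm{OPT}=\Omega(T_{\varepsilon\bar\pi})$.*

For constant $\varepsilon$, this is [1, Theorem 5.4]. We begin with notation and two facts that are also used in Section 7.

Fix a good algorithm and an instance, and let $Q$ be one plus its expected number of queries. Let $q(v)$ be the probability that some query is applied to $v$. Let $q(e)$ be the probability that some neighbor query reveals the edge $e$, from either end. We extend $q$ additively to sets, so $q(V)\le Q$ and $q(E)\le Q$.

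We may assume $\bar\pi>0$. Otherwise, replace $\delta=0$ by a tiny positive number. The algorithm stays good, and $T_\sigma=T_0$ for all sufficiently small $\sigma$.

For a parameter $N$, give each edge the *weight*
$$z(u,v)=\min\{1,\ N\pi(s,u)/d_{\rm out}(u)\},$$
so that $z(E)=F(N)$.

**Fact 5.2.** *The last step of a walk from $s$ lies in a given edge set $D$ with probability at least $\beta z(D)/N$.*

*Proof.* The last step is $(u,v)$ with probability $\beta\pi(s,u)/d_{\rm out}(u)$, and these events are disjoint. ∎

**Fact 5.3.** *Suppose some items have weights in $[0,b]$ summing to at least $Z$, and nonnegative costs summing to at most $C$. For $0<Z_0\le Z$, some subset has weight at least $Z_0$ and cost at most $(Z_0+b)C/Z$.*

*Proof.* Sort the items of positive weight by increasing cost per unit weight. Take the shortest prefix of weight at least $Z_0$. ∎

*Proof of Theorem 5.1.* Let $K_1=5/(\alpha\beta^4)$ and $K=10(K_1+1)$. Suppose that, for some $r\in(0,1]$ and $N=r/(\varepsilon\bar\pi)$, both $F(N)$ and $B(r)$ are at least $KQ$. We derive a contradiction, which proves $T_{\varepsilon\bar\pi}\le KQ$.

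Let $V_r=\{v:\pi(v,t)\ge r\}$. By the PPR recurrence, each vertex of $V_r\setminus\{t\}$ has an out-neighbor in $V_r$. Hence at least $(B(r)-1)/2\ge10Q$ edges have their head in $V_r$. One of them, $e_0$ with head $y$, satisfies $q(e_0)\le1/10$.

Fact 5.3 gives an edge set of weight at least $K_1$ and $q$-value at most $1/10$. Add $e_0$ to it and call the result $D$. Then $q(D)\le1/5$.

**Two modified graphs.** Form $G_0$ as follows. Replace each $e=(u,v)\in D$ by edges $(u,a_e)$ and $(b_e,v)$, where $a_e$ and $b_e$ are new vertices. The new edges take the positions of $e$ in the lists of $u$ and $v$. Add a new vertex $w$ with a loop, and an edge from each $a_e$ to $w$.

For an original vertex $v$, the value $\pi_{G_0}(v,t)$ is the probability in $G$ of ending at $t$ without using $D$. Let $\mu$ be its maximum over the heads of edges in $D$, attained at the head of $e^*$.

As in [1, Lemma 5.2], split a walk from $y$ at its last use of $D$. A walk makes $\beta/\alpha$ steps in expectation, and $y$ is itself a head of an edge in $D$. Therefore
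$$r\le\pi(y,t)\le\mu+(\beta/\alpha)\mu=\mu/\alpha .$$

Form $G_1$ from $G_0$ by replacing the loop at $w$ with the edge $(w,b_{e^*})$. Write $\pi_i=\pi_{G_i}(s,t)$, and note that $\pi_0\le\pi$.

In $G_1$, the walks that avoid $w$ contribute exactly $\pi_0$. By Fact 5.2, a walk from $s$ reaches some $a_e$ with probability at least $\beta K_1/N$. Three more steps take it through $w$ to the head of $e^*$. Hence
$$\pi_1-\pi_0\ge\frac{\beta K_1}{N}\cdot\beta^3\cdot\alpha r=5\varepsilon\bar\pi. \tag{7}$$

**Indistinguishability.** Use the same random bits on all three graphs. Unless the run on $G$ reveals an edge of $D$, the three runs are identical. Since $1/3+1/3+1/5<1$, some number is a valid answer on both $G_0$ and $G_1$. It follows that
$$\pi_1-\pi_0\le\varepsilon\max\{\pi_0,\delta\}+\varepsilon\max\{\pi_1,\delta\}\le2\varepsilon\bar\pi+\varepsilon(\pi_1-\pi_0).$$
As $\varepsilon\le1/2$, we get $\pi_1-\pi_0\le4\varepsilon\bar\pi$, contradicting (7). ∎

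By (1) and Theorem 5.1,
$$1+T_{\varepsilon^2\bar\pi}\le1+T_{\varepsilon\bar\pi}/\varepsilon=O(\mathrm{OPT}/\varepsilon).$$
Theorem 4.1 now gives both upper bounds in Theorem 1.1.

## 6 Instance-Non-Optimality for Small $\varepsilon$

The remaining claim of Theorem 1.1 comes from the familiar gap between estimating a mean and checking a proposed string. We use the standard sampling lower bound [12]: for small $\varepsilon$ and sufficiently large $k$, estimating the mean of $k$ bits within $2\varepsilon$, with probability at least $5/6$, requires reading $\Omega(1/\varepsilon^2)$ bits in the worst case.

**Theorem 6.1.** *Let $\delta=0$ and let $\varepsilon$ be sufficiently small. Every good algorithm makes $\Omega(1/\varepsilon^2)$ expected queries on some instance with $\mathrm{OPT}=O(1/\varepsilon)$.*

*Proof.* For $x\in\{0,1\}^k$, define a graph $G_x$ as follows.

- The source $s$ has out-neighbors $u_1,\dots,u_{2k}$.
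- The vertices $t$ and $t'$ each have a loop as their only out-edge.
- For $i>k$, the vertex $u_i$ points to $t$.
- For $i\le k$ there is an extra vertex $v_i$. If $x_i=1$, then $u_i$ points to $t$ and $v_i$ points to $t'$. Otherwise these two targets are exchanged.

For $i\le k$, position $i$ in the in-lists of $t$ and $t'$ holds whichever of $u_i,v_i$ points there. No degree depends on $x$, and every query can be answered by reading at most one bit of $x$. The PPR value is
$$\pi_x=\beta^2\,\frac{k+|x|}{2k}\ge\frac{\beta^2}{2},$$
where $|x|$ is the number of ones. So a valid answer determines $|x|/k$ within $2\varepsilon$.

If a good algorithm made $o(1/\varepsilon^2)$ expected queries on every $G_x$, we could truncate it and take the median of a constant number of runs. This would contradict the sampling bound.

Now fix $x$. We describe a good algorithm that is fast on $G_x$. It checks that $s\ne t$ and $d_{\rm out}(s)=2k$, and then tests $O(1/\varepsilon)$ random indices $i$. Index $i$ passes if all of the following hold:

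- The $i$-th out-neighbor of $s$ differs from $t$ and has a single out-neighbor $v$.
- The only out-edge of $v$ is a loop.
- We have $v=t$ exactly when this is so in $G_x$.

If all checks pass, the algorithm returns $\pi_x$. Otherwise it runs `LeanPPR`. On $G_x$ it makes $O(1/\varepsilon)$ queries.

Consider any input that passes the initial checks. A passing index contributes the same amount to $\pi$ as in $G_x$, and every index contributes at most $\beta/(2k)$. If at most an $\varepsilon\beta/4$ fraction of the indices fail, then $|\pi-\pi_x|\le\varepsilon\pi_x/2$, so $\pi_x$ is valid. If more fail, the tests find a failing index with probability at least $9/10$. The error probability is thus at most $1/10+1/8<1/3$. ∎

## 7 Lower Bound When $n$ Is Known

**Theorem 7.1.** *On every instance, $\mathrm{OPT}_n=\Omega(T_{\bar\pi}/d)$.*

Since $T_{\varepsilon^2\bar\pi}\le T_{\bar\pi}/\varepsilon^2$, this and Theorem 4.1 imply Theorem 1.2.

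We use the notation of Section 5, now for a good algorithm that knows $n$. Put
$$K_1=\frac{24\cdot111^2}{\alpha^2\beta^3},\qquad K=600(K_1+120).$$
Suppose for contradiction that, for some $r\in(0,1]$ and $N=r/\bar\pi$,
$$F(N)\ge KdQ\qquad\text{and}\qquad B(r)\ge KdQ.$$
Since $F(N)\le m\le dn$, we have $Q\le n/K$. Note also that at most $10d$ vertices have out-degree above $n/10$, and likewise for in-degree.

The proof rests on two lemmas. The first adapts [1, Lemma 7.3]. The second replaces the random choice of helper vertices in [1].

**Lemma 7.2 (Hidden backward mass).** *There are a set $S$ with $|S|\le n/100$ and a vertex $y\in S$ with the following properties.*

1. *A walk from $s$ visits $S$ with probability at most $1/N$.*
2. *With probability at least $\alpha^2r$, a walk from $y$ ends at $t$ without leaving $S$ or using an edge into $y$.*
3. *Either $q(y)\le1/20$, or there is a set $I$ of $d$ edges into $y$ with $q(I)\le1/20$, all of whose tails have out-degree at most $n/10$.*

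**Lemma 7.3 (Hidden forward mass).** *There are a set $U\subseteq V\setminus S$ of vertices of out-degree at most $100d$, and disjoint edge sets $E_w$ for $w\in U$, with the following properties. Write $E_U=\bigcup_{w\in U}E_w$.*

1. *Each $E_w$ has at most $10d$ edges, with distinct tails and distinct heads. Each $(u,v)\in E_w$ satisfies $u\notin S\cup U$, $v\ne y$, and $(u,w),(w,v)\notin E$.*
2. *$q(U)+q(E_U)+|U|Q/n\le1/100$.*
3. *A walk from $s$ visits $U$ or uses an edge of $E_U$ with probability at least $\beta K_1d/(3N)$.*

### 7.1 Proof of Theorem 7.1

We build a graph $G'$ on the same vertex set in three steps. The last two follow the funneling idea of [1].

**Step 1.** Replace each $(u,v)\in E_w$ by $(u,w)$ and $(w,v)$, keeping its positions in the lists of $u$ and $v$. By Lemma 7.3(1), this creates no parallel edges.

**Step 2.** Choose $U'\subseteq U$ with $|U'|=\min\{|U|,d\}$. Add all missing edges from $U\setminus U'$ to $U'$.

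**Step 3.** Let $U''$ consist of the vertices of $U'$ that have no edge to $y$. If $q(y)\le1/20$, simply add these edges.

Otherwise, at most $|U'|-|U''|\le d-|U''|$ edges of $I$ have their tail in $U'$. We can therefore match each $w\in U''$ to its own edge $(x,y)\in I$ with $x\notin U'$. Put $(w,y)$ in the position of $(x,y)$ in the in-list of $y$, and treat $x$ as follows.

- If $x\in U$, delete $(x,y)$ from its out-list. It still has edges to $U'$.
- If $x\notin U$, replace $(x,y)$ in its out-list by $(x,x')$. Here $x'\ne x$ is not currently an out-neighbor of $x$ and satisfies $q(x')\le2Q/n$.

A suitable $x'$ exists, because $x$ still has out-degree at most $n/10$ and at most $n/2$ vertices have $q$-value above $2Q/n$.

**The change is rarely detected.** With the same random bits, the runs on $G$ and $G'$ can differ only if the run on $G$ does one of the following:

- It applies a query to a vertex of $U$ or to one of the at most $|U|$ vertices $x'$.
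- It reveals an edge of $E_U$.
- It queries $y$ or reveals an edge of $I$, according to the case of Step 3.

This has probability at most $2/100+1/20<1/3$. So some number is a valid answer on both graphs.

**The PPR value grows.** Couple walks from $s$ in the two graphs by using the same list positions. They agree until the walk in $G$ visits $U$, uses $E_U$, or enters $y$. Using an edge of $E_U$ in $G$ corresponds to entering $U$ in $G'$. By Lemmas 7.2(1) and 7.3(3), the walk in $G'$ visits $U$ with probability at least
$$\frac{\beta K_1d}{3N}-\frac1N\ge\frac{\beta K_1d}{6N}.$$

Every vertex of $U$ has out-degree at most $111d$ in $G'$. If $U\ne U'$, then $|U'|=d$, so a walk at a vertex of $U\setminus U'$ moves to $U'$ with probability at least $\beta/111$. From $U'$ it moves to $y$ with probability at least $\beta/(111d)$.

The vertices of $S$ keep their out-degrees and all their out-edges, except possibly edges into $y$. So $\pi_{G'}(y,t)\ge\alpha^2r$ by Lemma 7.2(2). Altogether,
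$$\pi_{G'}(s,t)\ge\frac{\beta K_1d}{6N}\cdot\frac{\beta}{111}\cdot\frac{\beta}{111d}\cdot\alpha^2r=4\bar\pi .$$
A valid answer is thus at most $3\bar\pi/2$ on $G$ and at least $2\bar\pi$ on $G'$, a contradiction. ∎

### 7.2 Proof of Lemma 7.2

Let $S$ consist of the $\min\{|V_r|,\lceil20Q\rceil\}$ vertices with the largest values $\pi(\cdot,t)$. Then $S\subseteq V_r$ and $|S|\le21Q\le n/100$. A walk that reaches $S$ goes on to end at $t$ with probability at least $r$. So a walk from $s$ reaches $S$ with probability at most $\pi/r\le1/N$, which is property 1.

Property 2 holds for every $y\in S$. Let $p$ be the probability that a walk from $y$ ends at $t$ without leaving $S$. The walk leaves $S$ with probability at most $\beta$, and every $u\notin S$ has $\pi(u,t)\le\pi(y,t)$. Thus $\pi(y,t)\le p+\beta\pi(y,t)$, which gives $p\ge\alpha r$. The walks that use an edge into $y$ contribute at most $\beta p$ to $p$. This leaves at least $\alpha^2r$.

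We now choose $y$. If $|S|\ge20Q$, some $y\in S$ has $q(y)\le1/20$.

Otherwise $S=V_r$, and at least $KdQ-21Q$ edges have their head in $S$. At most $10d|S|\le210dQ$ of them have a tail of out-degree above $n/10$. Split the others into groups of $d$ edges with a common head. At most $d|S|\le21dQ$ edges are left over, so there are at least $(K-252)Q\ge20Q$ groups. One group $I$ has $q(I)\le1/20$, and we let $y$ be its head. ∎

### 7.3 Proof of Lemma 7.3

Let $W$ be the set of vertices outside $S$ with out-degree at most $100d$. Then $|V\setminus W|\le n/50$. We assign edges $(u,v)$ with $u\notin S$ to vertices of $W$ in three ways.

**Type 1: $u\in W$.** Assign the edge to $u$. Each vertex receives at most $100d$ such edges.

**Type 2: $u\notin W$, $d_{\rm out}(u)>n/10$, and $v\in W$.** Assign the edge to $v$. This covers at least $4/5$ of the out-edges of each such $u$. Each vertex receives at most $10d$ such edges.

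**Type 3: $u\notin W$, $d_{\rm out}(u)\le n/10$, $d_{\rm in}(v)\le n/10$, and $v\ne y$.** Here $d_{\rm out}(u)>100d$, and at most $11d$ heads are excluded. So this too covers at least $4/5$ of the out-edges of each such $u$.

Process the type-3 edges one at a time. Assign $(u,v)$ to a vertex $w\in W$ outside the following five sets:

- the out-neighbors of $u$;
- the in-neighbors of $v$;
- the vertices that already have a type-3 edge with tail $u$;
- the vertices that already have a type-3 edge with head $v$;
- the vertices that already have $10d$ type-3 edges.

Each set has at most $n/10$ elements, so such a $w$ exists. Let $E_w$ be the set of type-3 edges assigned to $w$. Property 1 then holds for every choice of $U\subseteq W$.

All out-edges of a vertex have the same weight $z$. By Lemma 7.2(1), the edges with tails in $S$ have total weight at most $N\sum_{u\in S}\pi(s,u)\le1$. Hence the assigned edges have total weight at least
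$$\tfrac45(F(N)-1)\ge KdQ/2 .$$

Give each $w\in W$ the total weight of its assigned edges, which is at most $120d$. Give it the cost $q(w)+q(E_w)+Q/n$. The costs sum to at most $3Q$. By Fact 5.3, some $U\subseteq W$ has weight at least $K_1d$ and cost at most
$$(K_1+120)d\cdot\frac{3Q}{KdQ/2}=\frac1{100}.$$
This is property 2.

Finally, one of the three types contributes weight at least $K_1d/3$ to $U$. If it is type 1, then $\sum_{w\in U}\pi(s,w)\ge K_1d/(3N)$. Otherwise Fact 5.2 shows that, with probability at least $\beta K_1d/(3N)$, the last step of a walk from $s$ enters $U$ or lies in $E_U$. This proves property 3. ∎
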